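# Irrational and Transcendental Degrees of Freedom for $K$-user Gaussian Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks which numbers can be the degrees of freedom (DoF) of a constant single-antenna Gaussian interference channel. We show that for every real number $x$ computable in polynomial time, some channel with all gains equal to $0$ or $1$ has DoF differing from $x$ by an integer. The same holds for fully connected channels with gains $1$ and $\sqrt2$. In particular, the DoF can be irrational or transcendental. We also give one fixed channel whose DoF region has a face on which the best total of a group of users is a noncomputable number. The Gaussian channel is first replaced by a noiseless integer channel, which is then made to carry out a linear recursion. The converses hold for all block codes.

## I. Introduction

The capacity of the $K$-user Gaussian interference channel is unknown in general, and much of the literature studies its slope at high power, the DoF. A fully connected channel has at most $K/2$ DoF [1]. Interference alignment attains this bound for varying gains [2] and for almost all constant gains [3].

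Specific constant matrices are much less well understood. Etkin and Ordentlich [4] showed that nonzero rational gains give strictly fewer than $K/2$ DoF. Wu, Shamai and Verdú [5] and Stotz and Bölcskei [6] expressed the DoF as a supremum over input distributions. The latter authors relate its evaluation for rational matrices to open problems in additive combinatorics. Every exact value that we know of is rational, and we know of no earlier proof that the DoF can be anything else. Here we show that, modulo integers, every efficiently computable real number occurs.

Two recent lines of work are closest to ours. Wydaeghe [7] showed that the sum capacities of scalar Gaussian interference channels at unit power are exactly the nonnegative lower semicomputable reals. That result concerns a fixed power and does not determine the slope. Chen [8], [9] encoded computations in linear inequalities between joint entropies. This gave the undecidability of information inequalities, and a noncomputable maximum on a face of a section of the entropy cone.

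From Chen we take three ideas: attaching a potential to each machine configuration, discounting the accumulated errors, and building linear models from injections between tokens. Geometrically decreasing weights on successive tests appear in [7]. Encoding linear maps by subspaces goes back to von Staudt; see [10]. We use no theorem from [7]–[10].

The setting here raises two difficulties. A receiver sees only a sum of independent inputs, so joint entropies are not directly available. Also, a sum rate enforces constraints only through finite penalties, within a signal space of bounded size. We therefore need an error bound that is linear in the violations, together with codes whose size stays bounded as the computation grows.

Section II gives the channel model and Section III the notation. Section IV outlines the approach and states the results. Section V treats the noiseless channel. Section VI returns to the Gaussian channel, first with gains $0$ and $1$ and then with full connectivity. Section VII concludes.

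## II. Channel Model

Receiver $i$ observes
$$Y_i=\sum_{j=1}^K \mathbf H(i,j)X_j+Z_i ,$$
where the $Z_i$ are independent standard real Gaussian noises. The matrix $\mathbf H$ is constant and known to everyone. Transmitter $i$ has an independent message for Receiver $i$, and its codewords have average power at most $P\ge1$.

Let $C(P)$ be the sum capacity and let $L=\frac12\log P$. We define
$$\mathrm{DoF}(\mathbf H)=\limsup_{P\to\infty}C(P)/L .$$
For the channels of Theorems 1 and 2 this is a limit. The *DoF region* is the closure of the set of limits of $(R_1,\dots,R_K)/L$ along sequences of achievable rates with $P\to\infty$.

A *zero–one channel* has unit diagonal and all entries in $\{0,1\}$. Receiver $i$ *hears* user $j$ if $\mathbf H(i,j)=1$.

## III. Preliminaries and Notations

Logarithms are to base 2. A real number is *polynomial-time computable* if a rational within $2^{-k}$ of it can be found in time polynomial in $k$. Real algebraic numbers, $\pi$ and $e$ are examples.

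For independent finitely supported random variables in $\mathbb Z^n$, put $\langle X|Y\rangle=H(X+Y)-H(Y)\ge0$. We use submodularity [11] and the entropic Ruzsa triangle inequality [12]:
$$\langle X|Y+W\rangle\le\langle X|Y\rangle,\qquad H(X-W)+H(Y)\le H(X-Y)+H(Y-W).\tag{1}$$
The first implies $\langle X+X'|Y\rangle\le\langle X|Y\rangle+\langle X'|Y\rangle$.

Let $\mathcal E$ be a finite set of *labels*. A *profile* is a family $(U_a)_{a\in\mathcal E}$ of independent finitely supported random variables in some $\mathbb Z^n$. We write
$$U_A=\sum_{a\in A}U_a,\qquad F(A)=H(U_A),\qquad \delta=\sum_{a\in\mathcal E}\langle U_a'|U_a\rangle,$$
where $U_a'$ is an independent copy of $U_a$. An *arrangement* is a family of subspaces $U_a\subseteq\mathbb Q^D$, and then $F(A)=\dim\sum_{a\in A}U_a$.

In both cases $F$ is monotone and submodular. Inside $F$, juxtaposition of label sets denotes union. A *form* is an integer linear combination of the numbers $F(A)$.

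**Lemma 1.** Let $\Sigma$ be a sum of $m$ independent variables, each distributed as $U_a$ or $-U_a$ for some $a$. If $A$ is the set of labels that occur, then $|H(\Sigma)-F(A)|\le 2m\delta$.

*Proof.* The triangle inequality, with $Y$ a copy of $-U_a$, gives $H(U_a-U_a')\le 2H(U_a+U_a')-H(U_a)$. Hence $\langle\pm U_a'|\pm U_a\rangle\le2\delta$ for all signs. Take $U_A$ independent of $\Sigma$. By (1), the entropy $H(\Sigma+U_A)$ exceeds each of $H(\Sigma)$ and $H(U_A)$ by at most $2m\delta$, and it is at least as large as both. ∎

## IV. Our Approach and Main Results

The argument has three steps.

**Step 1.** As in [4], we round the inputs and remove the noise. For a zero–one channel with independent finitely supported inputs $X_j\in\mathbb Z^n$, put
$$S=\sum_jX_j,\qquad S_i=\sum_j\mathbf H(i,j)X_j,\qquad r_i=H(S_i)-H(S_i-X_i).$$
A *linear scheme* assigns a subspace $V_j\subseteq\mathbb Q^D$ to each user. Its rate $r_i^{\rm lin}$ is the dimension that $V_i$ adds to the span of the other subspaces heard at Receiver $i$.

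**Definition 1.** A zero–one channel has *exact value* $d$ if $\sum_ir_i\le d\,H(S)$ for all inputs, and the supremum of $\frac1D\sum_ir_i^{\rm lin}$ over linear schemes is $d$.

**Step 2.** We turn any form into the sum rate of a channel, with an added penalty on $\delta$.

**Step 3.** We design a form whose maximum is a prescribed number. It encodes a machine that computes the digits of that number, and a recursion that adds them up.

Our results are the following.

**Theorem 1.** For every polynomial-time computable real $x$ there is a zero–one channel with $\mathrm{DoF}(\mathbf H)-x\in\mathbb Z$.

**Theorem 2.** For every polynomial-time computable real $x$ there is a channel with all entries in $\{1,\sqrt2\}$ and $\mathrm{DoF}(\mathbf H)-x\in\mathbb Z$.

**Example 1.** Some zero–one channel has $k+\sqrt2$ degrees of freedom for an integer $k$. Another has $k'+\pi$ for an integer $k'$.

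The DoF region can involve numbers that no algorithm approximates.

**Theorem 3.** There is a zero–one channel whose users are divided into primary and secondary users, with the following property. The largest primary total in the DoF region is an integer. Among the points of the region that attain it, the largest secondary total is a noncomputable real number.

Theorems 1 and 3 are proved in Section VI-A, and Theorem 2 in Section VI-B. Theorems 1 and 2 rest on the next result, which is proved in Section V.

**Theorem 4.** For every polynomial-time computable real $x$ there is a zero–one channel with an exact value in $x+\mathbb Z$.

## V. Exact Values of the Noiseless Channel

### A. Forms as Sum Rates

**Lemma 2.** Let $\Lambda_1,\Lambda_2$ be forms and let $M\ge1$ be an integer. There are a zero–one channel, a partition $\mathcal G_1,\mathcal G_2$ of its users, and integers $q_1,q_2\ge0$ such that:

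1. Every choice of inputs determines a profile with $F(\mathcal E)\le H(S)$ and
$$\sum_{i\in\mathcal G_1}r_i\le q_1H(S)+\Lambda_1-M\delta,\qquad \sum_{i\in\mathcal G_2}r_i\le q_2H(S)+\Lambda_2 .$$
2. Every arrangement in $\mathbb Q^D$ gives a linear scheme in which $\mathcal G_k$ has total rate $q_kD+\Lambda_k$.

*Proof.* By telescoping its positive terms, write $\Lambda_k$ as a sum of terms of two kinds: $F(B\cup\{a\})-F(B)$ with $a\notin B$, and $-F(A)$.

Each user either belongs to a *class* $a\in\mathcal E$ or is a *monitor*. A monitor is heard only by its own receiver. Every receiver hears its own user, together with the users specified below.

- For each term of the first kind, put in $\mathcal G_k$ a user of class $a$ whose receiver hears all classes in $B$.
- For each term of the second kind, put in $\mathcal G_k$ a monitor whose receiver hears all classes in $A$.
- For each label $a$, put in $\mathcal G_1$ a set of $2M$ *padding* users of class $a$ with no interference, and $2M$ monitors that hear class $a$.

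Let $q_k$ be the number of monitors in $\mathcal G_k$. Let $U_a$ be the sum of the inputs of class $a$.

A user of the first kind has rate at most $F(B\cup\{a\})-F(B)$. A monitor that hears $A$ has rate at most $H(S)-F(A)$. A padding user with input $X$ has rate $H(X)$.

Group the padding users of class $a$ into $M$ pairs, and let $X,X'$ be the inputs of one pair. Write $U_a=X+Y$, and let $\tilde X,\tilde Y$ be independent copies of $X,Y$. By (1),
$$\langle U_a'|U_a\rangle\le\langle\tilde X|X'\rangle+\langle\tilde Y|X\rangle\le 2F(a)-H(X)-H(X').$$
Adding these bounds proves part 1. For part 2, give $U_a$ to every user of class $a$ and $\mathbb Q^D$ to every monitor. ∎

### B. Ranks of Paths

We next show that arbitrary inputs with small penalties behave like linear maps.

A *diagram* has a finite set $\mathcal T$ of labels called *atoms*, and finitely many arrows and triangles. An *object* is a set of atoms. An *arrow* $f:A\to B$ joins two disjoint objects and is a nonempty set of labels outside $\mathcal T$. A *triangle* $(f,g;h)$ consists of arrows $f:A\to B$, $g:B\to C$ and $h:A\to C$.

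In the intended model, the atoms are independent subspaces and maps act on the right. An arrow $f$ spans the graph $\{y-yf:y\in U_A\}$, and a triangle says that $h$ is $f$ followed by $g$.

Put $\|A\|=\sum_{a\in A}F(a)$. Let $\Delta$ be the sum of the following nonnegative forms:

- $\|\mathcal T\|-F(\mathcal T)$;
- for each arrow, $F(ABf)-F(AB)$, $\;F(ABf)-F(Bf)$ and $F(f)+F(B)-F(Bf)$;
- for each triangle, $F(fgh)-F(fg)$.

All of them vanish in the intended model.

For an arbitrary profile put $\varepsilon=\Delta+\delta$, and write $\approx$ for equality up to $O(\varepsilon)$. Implied constants depend only on the diagram. For every object $A$ and every arrow $f:A\to B$,
$$F(A)\approx\|A\|,\qquad F(f)\approx\|A\|,\qquad F(Bf)\approx F(ABf)\approx\|A\|+\|B\|.\tag{2}$$
By Lemma 1, changing signs in a bounded sum alters its entropy by $O(\varepsilon)$.

Consider a path $w$ of arrows $f_i:A_{i-1}\to A_i$, $1\le i\le k$. Take independent variables $X_i\sim U_{A_i}$ and $N_i\sim U_{f_i}$, and define
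$$O_i=X_{i-1}+N_i-X_i,\qquad \rho(w)=I(X_0;O_1,\dots,O_k\mid X_k).$$

An arrow is the *sum* of several arrows if its label set, source and target are the disjoint unions of theirs. Sums of paths are taken arrow by arrow.

**Lemma 3.** For every profile:

1. $0\le\rho(w)\le F(A_0)$, and $\rho(f)=F(Af)-F(f)$ for a single arrow $f:A\to B$.
2. Adding an arrow at either end of a path raises $\rho$ by at most $O(\varepsilon)$.
3. For a triangle $(f,g;h)$, replacing consecutive arrows $f,g$ by $h$ changes $\rho$ by $O(\varepsilon)$.
4. If a path $w$ of length $k$ is the sum of paths $w^l$, then $\rho(w)=\sum_l\rho(w^l)+O(k\varepsilon)$.

*Proof.* Part 1 follows from the definition.

For part 2, first append an arrow. Revealing $X_k$ gives
$$I(X_0;O_1,\dots,O_{k+1}|X_{k+1})\le I(X_0;O_1,\dots,O_k|X_k).$$
For the other end, let $k\ge2$. The chain rule gives
$$\rho(w)\le I(X_0;O_1)+I(X_1;O_2,\dots,O_k|X_k),$$
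and $I(X_0;O_1)=H(O_1)-H(N_1-X_1)\approx0$ by (2).

For part 3, let $X,X',X''$ be the variables at $A,B,C$. On one probability space define
$$O=(X+N_f-X',\;X'+N_g-X''),\qquad O'=X+N_h-X'',$$
$$O^*=X+N_f+N_g+N_h-X''.$$
The longer path observes $O$ and the shorter one observes $O'$. From either of these we obtain $O^*$ by processing with independent noise.

We compare the information that the three carry about $(X,X'')$. By (2),
$$I(X,X'';O')=H(O')-H(N_h)\approx\|C\|.$$
Also $H(O)\le\|A\|+2\|B\|+\|C\|+O(\varepsilon)$, while
$$H(O|X,X'')\ge H(N_f-X')+H(N_g)\approx\|A\|+2\|B\|.$$
Hence $I(X,X'';O)\le\|C\|+O(\varepsilon)$.

For $O^*$, submodularity and the second defect term of $g$ give $F(ACg)\ge F(ABC)-O(\varepsilon)$. The triangle term gives $F(fgh)\le\|A\|+\|B\|+O(\varepsilon)$. Therefore
$$I(X,X'';O^*)\approx F(ACfgh)-F(fgh)\ge\|C\|-O(\varepsilon).$$

Let $\Omega$ consist of the two end variables of the path and all its other observations. For $\tilde O\in\{O,O'\}$ we have the Markov chain $\Omega-(X,X'')-\tilde O-O^*$. Thus
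$$I(\Omega;\tilde O|O^*)\le I(X,X'';\tilde O)-I(X,X'';O^*)=O(\varepsilon).$$
Replacing $\tilde O$ by $O^*$ therefore changes $\rho$ by $O(\varepsilon)$. Both replacements give the same quantity, which proves part 3.

For part 4, realize the paths $w^l$ independently and put $X_i=\sum_lX_i^l$ and $O_i=\sum_lO_i^l$. By (2),
$$H\big((X_i^l)_l\,\big|\,X_i\big)=\sum_lH(X_i^l)-H(X_i)\approx0,$$
and likewise $H((O_i^l)_l|O_i)\approx0$. Replace the $k+2$ variables in the definition of $\rho(w)$ by these tuples, one at a time. The total change is $O(k\varepsilon)$, and the result is $\sum_l\rho(w^l)$. ∎

A *presentation* is a finite directed graph, with loops allowed, together with finitely many relations. Each relation equates two nonempty walks with the same ends. Some vertices may be declared direct sums of distinct ordinary vertices. Some edges may be declared direct sums of edges with distinct ordinary sources and distinct ordinary targets. A *representation* assigns finite-dimensional rational vector spaces and linear maps that respect the sums and relations.

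**Lemma 4.** A presentation determines a label set, a nonnegative form $\Delta$, and forms $\dim_v$ and $\mathrm{rk}_f$ for its vertices and edges. Each $\mathrm{rk}_f$ has the shape $F(AR)-F(R)$. Moreover:

1. Every profile gives a function $\rho\ge0$ on walks with the following properties.
   - $\rho(f)=\mathrm{rk}_f$, and $\rho(w)\le\dim_v\le F(\mathcal E)$ if $w$ starts at $v$.
   - One use of a relation changes $\rho$ by $O(\varepsilon)$.
   - Adding an edge at either end raises $\rho$ by at most $O(\varepsilon)$.
   - On direct sums of walks of length $k$, $\rho$ is additive up to $O(k\varepsilon)$.
2. A representation of total dimension $t$ gives an arrangement in dimension $O(t)$ with $\Delta=0$. In it, $\dim_v$ and $\mathrm{rk}_f$ are the dimensions and ranks of the representation.

*Proof.* Give each ordinary vertex $v$ two atoms $v^-,v^+$ and a linking arrow $v^-\to v^+$. An edge from $v$ to $v'$ becomes an arrow $v^+\to v'^-$. For direct sums take unions of objects and sums of arrows, including the links. Read a walk as the path obtained by inserting links between its edges. Put $\dim_v=F(v^+)$, and take $\mathrm{rk}_f$ from part 1 of Lemma 3.

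For each relation between walks from $v$ to $v'$, add a new atom $W$ and new arrows $\iota:v^+\to W$ and $h:v^+\to v'^-$. Let one side of the relation be the path $f_1,\dots,f_m$ through $A_0,\dots,A_m$. Add arrows $c_i:W\to A_i$ for $1\le i\le m$, and the triangles
$$(\iota,c_1;f_1),\qquad(c_i,f_{i+1};c_{i+1})\ \ (1\le i<m),\qquad(\iota,c_m;h).$$
Do the same for the other side, with the same $W,\iota,h$. Either side can now be turned into $h$ by boundedly many triangle moves. Part 1 follows from Lemma 3.

Given a representation, let $v^-$, $v^+$ and $W$ be copies of the space at $v$, all in direct sum. Take the links and $\iota$ to be identities, and take $c_i$ and $h$ to be the corresponding compositions. This is an intended model. In it $F(Af)-F(f)$ is the rank of $f$, which proves part 2. ∎

### C. Rewriting Systems

**Definition 2.** A *system* has a finite alphabet, a finite set of states, and finitely many rules. A rule consists of nonempty sets of states $I,J$ and words $u,u'$. It requires
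$$\sum_{q\in I}\varphi(q,uw)\le\sum_{q\in J}\varphi(q,wu')\qquad\text{for all words }w.\tag{3}$$
A *solution* is a finitely supported function $\varphi$ with nonnegative integer values that satisfies all the rules. Its *size* is $\sum_{q,w}(|w|+1)\varphi(q,w)$.

**Lemma 5.** A system determines a label set and nonnegative forms $\Delta,e_q,t_q$, with each $e_q$ of the shape $F(AR)-F(R)$, such that:

1. Every profile gives a function $\varphi$ with $0\le\varphi(q,w)\le t_q\le F(\mathcal E)$ and $\varphi(q,\emptyset)\approx e_q$. It satisfies each rule up to an error $O((|w|+1)\varepsilon)$.
2. Every solution of size $s$ gives an arrangement in dimension $O(s)$ with $\Delta=0$, $e_q=\varphi(q,\emptyset)$ and $t_q=\sum_w\varphi(q,w)$.

*Proof.* We build a presentation. For each state $q$ take vertices $s_q,v_q,z_q$ and edges
$$\beta_q:s_q\to v_q,\qquad \gamma_q:v_q\to z_q,\qquad\kappa_q:s_q\to z_q,$$
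with the relation $\kappa_q=\beta_q\gamma_q$. Take also a loop $y_q$ at $v_q$ for each letter $y$. A subscript $I$ denotes the direct sum over $q\in I$, and $w_I$ is the walk that spells $w$ at $v_I$.

For each rule add edges $\sigma:s_I\to s_J$, $\theta:v_J\to v_I$ and $\tau:z_J\to z_I$, with the relations
$$\beta_Iu_I=\sigma\beta_J\theta,\qquad \theta y_I=y_J\theta\ \text{ for all letters }y,\qquad \theta\gamma_I=u'_J\gamma_J\tau.\tag{4}$$
Apply Lemma 4, and put $e_q=\mathrm{rk}_{\kappa_q}$, $t_q=\dim_{s_q}$ and $\varphi(q,w)=\rho(\beta_qw_q\gamma_q)$.

With $|w|+2$ uses of (4) we obtain
$$\beta_I(uw)_I\gamma_I=\sigma\,\beta_J(wu')_J\gamma_J\,\tau .$$
Deleting $\sigma$ and $\tau$ and using additivity proves part 1.

Given a solution, take $\varphi(q,w)$ *tokens* with state $q$ and word $w$. Each such token $c$ contributes a basis vector $s_c$ at $s_q$, a basis vector $z_c$ at $z_q$, and basis vectors $v_{c,0},\dots,v_{c,|w|}$ at $v_q$. Define
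$$s_c\beta_q=v_{c,0},\qquad v_{c,|w|}\gamma_q=z_c,\qquad v_{c,i-1}\,y_q=v_{c,i}\ \text{ if the $i$th letter of $w$ is $y$}.$$
All unspecified values are zero, and $\kappa_q=\beta_q\gamma_q$.

Fix a rule. By (3), for each $w$ there is an injection $c\mapsto c'$ from the tokens with state in $I$ and word $uw$ to the tokens with state in $J$ and word $wu'$. Define
$$s_c\sigma=s_{c'},\qquad z_{c'}\tau=z_c,\qquad v_{c',i}\,\theta=v_{c,|u|+i}\quad(0\le i\le|w|),$$
again with all other values zero.

We check (4). Both sides of the first relation send $s_c$ to $v_{c,|u|}$ if the word of $c$ begins with $u$, and to zero otherwise. The second holds on $v_{c',i}$ for $i<|w|$ because both tokens read the same letter of $w$, and both sides vanish for $i\ge|w|$. Both sides of the third send $v_{c',|w|}$ to $z_c$ and kill the other vectors of $c'$. On tokens outside the images of the injections, both sides of the last two relations vanish.

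The rank of $\kappa_q$ is the number of tokens with state $q$ and empty word. Part 2 now follows from Lemma 4. ∎

### D. Prescribing a Value

The next lemma fixes the scale.

**Lemma 6.** Let $\mu=F(AR)-F(R)$ and $N\ge2$. After adding labels, there is a nonnegative form $\Delta'$ with $N\mu\le F(\mathcal E)+\Delta'$ for every profile. Every arrangement on the old labels in dimension at most $(N-1)\mu$ extends to one in $\mathbb Q^{N\mu}$ with $\Delta'=0$.

*Proof.* Add labels $Z_i,T_i$ for $1\le i\le N$. Let $\Delta'$ be the sum of $\sum_iF(Z_i)-F(Z_1\cdots Z_N)$ and, for each $i$, the two nonnegative forms
$$F(ART_iZ_i)-F(RT_iZ_i),\qquad \mu-\big(F(ART_i)-F(RT_i)\big).$$
These two forms add up to at least $\mu-F(Z_i)$. Summing over $i$ gives the inequality.

Let $b_1,\dots,b_N$ be a basis of $\mathbb Q^N$. Place the old arrangement in $\mathrm{span}(b_1,\dots,b_{N-1})\otimes\mathbb Q^\mu$. Take $Z_N=b_N\otimes\mathbb Q^\mu$, and $Z_i=(b_i+b_N)\otimes\mathbb Q^\mu$ for $i<N$. Let $T_i$ be the graph of an isomorphism from $Z_i$ to a complement of $U_A\cap U_R$ in $U_A$. Every term of $\Delta'$ vanishes. ∎

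We will use *queue machines*. In each non-halting state, such a machine either appends a fixed letter and changes state, or removes the front letter and chooses its next state according to that letter. Each instruction thus has the form $(q,uw)\to(q',wu')$. A queue machine simulates a Turing machine with polynomial overhead, by storing the tape in the queue and rotating it once per step. We start it in state $q_0$ with queue $1^j\#$.

To the states of the machine add states $p,\tilde p,b,\tilde b,g$, with the rules
$$\begin{aligned}
\varphi(p,w)&\le\varphi(\tilde p,w),&\varphi(p,w)+\varphi(\tilde p,w)&\le\varphi(p,w1)+\varphi(g,w1),\\
\varphi(b,w)&\le\varphi(\tilde b,w),&\varphi(b,1w)+\varphi(\tilde b,1w)&\le\varphi(b,w),\\
\varphi(g,w)&\le\varphi(b,w),&\varphi(g,w)&\le\varphi(q_0,w\#).
\end{aligned}\tag{5}$$
Write $p_j=\varphi(p,1^j)$, and define $b_j$ and $g_j$ in the same way.

For the function given by a profile, the following hold up to errors $O((j+1)\varepsilon)$:
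$$2p_j\le p_{j+1}+g_{j+1},\qquad 2b_{j+1}\le b_j,\qquad g_j\le b_j .$$
Since $p_j$ is bounded, iteration gives
$$e_p\le\sum_{j\ge1}2^{-j}g_j+O(\varepsilon),\qquad g_j\le2^{-j}e_b+O(j\varepsilon)\quad(j\ge1).\tag{6}$$

For a set $\mathcal A$ of positive integers, let $\alpha(\mathcal A)=\sum_{j\in\mathcal A}4^{-j}$. Given $k\ge1$, define
$$\begin{gathered}
b_j=\tilde b_j=8^k2^{-j}\quad(0\le j\le k),\qquad g_j=b_j\quad(j\in\mathcal A,\ j\le k),\\
p_j=\tilde p_j=\sum_{i>j}2^{j-i}g_i,
\end{gathered}\tag{7}$$
with all other values on these five states equal to zero. These integers satisfy the first five rules of (5). They have size $O(b_0)$ uniformly in $k$, and $p_0/b_0\to\alpha(\mathcal A)$ as $k\to\infty$.

**Remark 1.** The two recursions do different jobs. The one for $p$ discounts the errors in the converse. The one for $b$ makes long computations light, so that the codes have bounded size.

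*Proof of Theorem 4.* First let $\mathcal A$ be decidable in time polynomial in $j$. Take a queue machine that, in polynomial time, halts in state $\mathrm{acc}$ if $j\in\mathcal A$ and in state $\mathrm{rej}$ otherwise. To (5) add the rule $\varphi(q,uw)\le\varphi(q',wu')$ for each instruction. Apply Lemma 5.

Consider any profile. If $j\notin\mathcal A$, following the run on $1^j\#$ gives $g_j\le t_{\rm rej}+\mathrm{poly}(j)\,\varepsilon$. Use this bound in (6) for $j\notin\mathcal A$, and the second bound of (6) for $j\in\mathcal A$. Since $\sum_j2^{-j}\mathrm{poly}(j)$ converges,
$$e_p\le\alpha(\mathcal A)\,e_b+O(\varepsilon+t_{\rm rej}).\tag{8}$$

Next, extend (7) to a solution. For each $j\in\mathcal A$ with $j\le k$, add $g_j$ to the value of every configuration in the run on $1^j\#$. All the rules hold, because each non-halting configuration of a run is followed by its successor. No value is placed on $\mathrm{rej}$. The size is at most $b_0\sum_j2^{-j}\mathrm{poly}(j)=O(b_0)$, uniformly in $k$.

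Lemma 5 therefore gives arrangements with
$$\Delta=t_{\rm rej}=0,\qquad e_b=b_0,\qquad e_p=p_0,$$
in dimension at most $(N-1)e_b$ for one fixed integer $N$. Apply Lemma 6 with $\mu=e_b$, and put
$$\Lambda=e_p-M(\Delta+t_{\rm rej}+\Delta')$$
for a large integer $M$. By (8), every profile satisfies
$$\Lambda-M\delta\le\frac{\alpha(\mathcal A)}N\,F(\mathcal E).$$
Our arrangements have dimension $D=Nb_0$ and satisfy $\Lambda/D\to\alpha(\mathcal A)/N$. Lemma 2, with $\Lambda_1=\Lambda$ and $\Lambda_2=0$, now gives a channel with exact value $q_1+\alpha(\mathcal A)/N$.

Exact values add under disjoint unions of channels. Indeed, the input sum of each component has entropy at most $H(S)$, and linear schemes can be repeated to a common length. Taking $N$ copies gives an exact value in $\alpha(\mathcal A)+\mathbb Z$.

Finally, let $x$ be polynomial-time computable. Compute integers $y_j$ with $|y_j-4^jx|\le1$, and put $d_j=y_j-4y_{j-1}+6$. Then $1\le d_j\le11$ and
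$$x=y_0-2+\sum_{j\ge1}d_j4^{-j}=y_0-2+\sum_{i=1}^{11}\alpha\big(\{j:d_j\ge i\}\big).$$
Each of the eleven sets is decidable in polynomial time. The disjoint union of their channels proves the theorem. ∎

## VI. Return to the Gaussian Channel

Fix a block code of length $n$ with uniform messages, so that the inputs are independent and finitely supported. For a signal $V$ put
$$\Phi(V)=h(V+Z)-h(Z),$$
where $Z$ is standard Gaussian in $\mathbb R^n$. In this section the constants in $O(n)$ depend only on the channel.

The function $\Phi$ is monotone and submodular under independent sums, and $0\le\Phi(\sqrt2V)-\Phi(V)\le n/2$. The power constraint gives $\Phi(V)\le nL+O(n)$ for every received signal and every partial sum of the inputs. By Fano's inequality, $nR_i$ is at most $\Phi$ of the signal at Receiver $i$, minus $\Phi$ of its interference, plus $o(n)$.

**Lemma 7.** Let $V$ be a sum of some of the inputs, and let $\bar V$ be the sum of their coordinatewise integer parts. Then $\Phi(V)=H(\bar V)+O(n)$.

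*Proof.* The coordinates of $V-\bar V$ are bounded. Hence
$$h(V+Z)\le H(\bar V)+h(V-\bar V+Z)\le H(\bar V)+O(n).$$
Conversely, $\Phi(V)\ge I(\bar V;V+Z)\ge H(\bar V)-H(\bar V-\lfloor V+Z\rfloor)$. The last entropy is $O(n)$, since it belongs to an integer vector whose coordinates have bounded second moments. ∎

### A. Gains Zero and One

*Proof of Theorem 1.* Let the channel have exact value $d$. Apply Definition 1 to the rounded inputs. Lemma 7 gives $C(P)\le dL+O(1)$.

Given a linear scheme, let user $i$ use a Gaussian codebook on the real span of $V_i$, over blocks of $D$ channel uses, with power proportional to $P$. Treating interference as noise achieves the rates $r_i^{\rm lin}L/D-O(1)$. Hence $C(P)/L\to d$, and Theorem 4 completes the proof. ∎

*Proof of Theorem 3.* Take a queue machine that stops, in a state $\mathrm{halt}$, exactly when the $j$th Turing machine halts on empty input. Let $\mathcal A$ be the set of $j$ on which it runs forever. The base-4 digits of $\alpha(\mathcal A)$ are $0$ and $1$ and encode the halting problem, so this number is noncomputable.

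Give each machine state $q$ a twin $\tilde q$, and add one more state $o$. Use (5), the rules $\varphi(\tilde q,w)\le\varphi(q,w)$, and for each instruction the rule
$$\varphi(q,uw)\le\varphi(q',wu')+\varphi(\tilde q',wu')+\varphi(o,wu').$$
Apply Lemma 5 and put $\nu=t_{\rm halt}+t_o$. If $j\notin\mathcal A$, following the finite run shows that every profile satisfies
$$g_j\le C_j(\varepsilon+\nu)\tag{9}$$
for a constant $C_j$.

Extend (7) to a solution as follows. For $j\in\mathcal A$ with $j\le k$, and for $0\le t\le k$, add $2^{-t}g_j$ to the value of the configuration at time $t$ and to that of its twin. Add $2^{-k}g_j$ to the value of state $o$ with the queue at time $k+1$. All the rules hold. The queue at time $t$ has length at most $j+t+1$, so the size is $O(b_0)$ uniformly in $k$. Also $\nu\le2^{-k}b_0$.

Choose $N$ and $\Delta'$ as in the proof of Theorem 4. Apply Lemma 2 with
$$\Lambda_1=-(\Delta+\nu+\Delta'),\qquad\Lambda_2=e_p,\qquad M=1.$$
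Call $\mathcal G_1$ primary and $\mathcal G_2$ secondary. The linear schemes give points of the DoF region whose two totals tend to $q_1$ and $q_2+\alpha(\mathcal A)/N$. The region is compact, so it contains a point with exactly these totals.

By Lemmas 2 and 7, the primary total never exceeds $q_1$. Suppose that a point of the region attains $q_1$. Then there is a sequence of codes approaching that point whose profiles satisfy
$$\varepsilon+\nu+\Delta'=o(nL),\qquad F(\mathcal E)\le(1+o(1))nL .$$
Lemma 6 gives $e_b\le(1/N+o(1))nL$. By (9), any fixed finite set of indices outside $\mathcal A$ contributes $o(nL)$ to the sum in (6). Letting that set grow gives
$$\limsup\frac{e_p}{nL}\le\frac{\alpha(\mathcal A)}N .$$
The largest secondary total is therefore $q_2+\alpha(\mathcal A)/N$. ∎

### B. Fully Connected Channels

We now replace the missing links by interference that aligns in half of the signal space. The code uses real interference alignment [3], [4].

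*Proof of Theorem 2.* By Theorem 4, take a zero–one channel with $K$ users and exact value $d\in2x+\mathbb Z$. Replace each entry $1$ by $\sqrt2$ and each entry $0$ by $1$. Add $J\ge7K+2$ further users with direct gain $\sqrt2$. Every other new entry is $1$.

We prove that the new channel has $(J+d)/2$ degrees of freedom. Choosing the parity of $J$ then puts this number in $x+\mathbb Z$.

*Achievability.* Fix a linear scheme in $\mathbb Q^D$ for the original channel, and give the whole space to each new user. Choose an integer basis of each subspace. Each user forms a combination of its basis with independent uniform coefficients in $\{1,\dots,\lfloor P^{1/4}\rfloor\}$. It transmits this vector multiplied by $cP^{1/4}$, where $c$ is a small constant chosen to meet the power constraint.

A receiver sees $cP^{1/4}(\sqrt2A+B)$ plus noise, where $A$ and $B$ are integer vectors with entries $O(P^{1/4})$. For integers $(a,b)\ne(0,0)$ we have $|\sqrt2a+b|\ge1/|\sqrt2a-b|$. So the received constellation has minimum distance bounded below, and the entropy of $(A,B)$ given the output is $O(1)$.

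A sum of these integer combinations has entropy $\frac L2\dim(\text{span})+O(1)$. The upper bound counts lattice points, and the lower bound conditions on all coefficients except those of a basis of the span. The vector $A$ is the signal that this receiver would see in the zero–one channel. Random coding therefore gives an original user $r_i^{\rm lin}/(2D)$ degrees of freedom, and gives a new user $1/2$.

*Converse.* We omit terms $O(n)$, and now define $\langle X|Y\rangle$ using $\Phi$. Let $\ell=nL$. Let $W_k$ be the inputs of the new users, let $\Sigma$ be the sum of all inputs, and put $\Sigma_k=\Sigma-W_k$. The rate of new user $k$, multiplied by $n$, is at most
$$m_k=\Phi(\sqrt2W_k+\Sigma_k)-\Phi(\Sigma_k)\le\min\{\Phi(W_k),\ \ell-\Phi(\Sigma_k)\}.$$
Order the new users so that $m_1\ge m_2\ge\cdots$, and define $E$ by $m_3=(\ell-E)/2$. Since $W_1$ is a summand of $\Sigma_2$, we have $m_1+m_2\le\ell$. Hence $E\ge0$ and
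$$\sum_km_k\le\frac{J\ell}2-\frac{(J-2)E}2.\tag{10}$$
For $k\le3$ we also have
$$\Phi(W_k)\ge\frac{\ell-E}2,\qquad\Phi(\Sigma_k)\le\frac{\ell+E}2.\tag{11}$$

For independent signals put $\omega(X,Y)=\Phi(X)+\Phi(Y)-\Phi(X+Y)$. By submodularity, adding an independent $X'$ to $X$ increases $\omega$ by an amount between $0$ and $\langle X'|X\rangle$. The same holds in the second argument.

An original receiver sees $\sqrt2(X_i+A_i)+B_i$. Here $A_i$ is its interference in the zero–one channel, and $B_i$ is the sum of the remaining inputs. From (11),
$$\omega(\sqrt2W_1,\Sigma_1)\le E,\qquad\langle W_1|\Sigma_1\rangle\le\langle W_1|W_2\rangle\le E,\qquad\langle A_i|W_1\rangle\le E .$$
The three bounds use, in order, that $W_1$ is a summand of $\Sigma_2$, that $W_1+W_2$ is a summand of $\Sigma_3$, and that $A_i+W_1$ is a summand of $\Sigma_2$. With independent copies $\tilde A_i$ and $\tilde W_1$, it follows that
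$$\omega(\sqrt2A_i,B_i)\le\omega\big(\sqrt2(\tilde A_i+\tilde W_1),\Sigma\big)\le3E .$$

The rate of original user $i$, multiplied by $n$, is therefore at most $\Phi(X_i+A_i)-\Phi(A_i)+3E$. The sum of the original inputs is a summand of $\Sigma_1$. By Lemma 7, Definition 1 and (11), the original users together contribute at most
$$\frac{d(\ell+E)}2+3KE .$$
Add this to (10). Since $d\le K$ and $J-2\ge7K$, the coefficient of $E$ is nonpositive. Thus $C(P)\le(J+d)L/2+O(1)$. ∎

## VII. Conclusion

We determined the degrees of freedom of a family of constant single-antenna Gaussian interference channels. Modulo integers, their values include every polynomial-time computable real number. This holds with gains $0$ and $1$, and also under full connectivity with gains $1$ and $\sqrt2$. One fixed DoF region has a face with a noncomputable optimum.

Our channels have many users, and we have not tried to minimize their number. We do not treat fully connected matrices with integer entries. We also do not decide whether the total DoF itself can be noncomputable, since Theorem 3 concerns a face of the region.
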